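\documentclass[fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\CL}{\mathcal L}
\newcommand{\CE}{\mathcal E}
\newcommand{\CW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qad}{\hfill$\square$}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf #1}\ {\em (#2)}\ }

\begin{document}

\title{Invasion and complete fixation of rare mutants in spatial Fisher-Wright systems with arbitrary selection}
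\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ colonies carrying two types, with arbitrary frequency-dependent selection, a general resampling rate, and migration on the complete graph or on an expander of growing degree. The initially absent type arises by mutation at total rate $m_N$.

For $m_N\to m\in(0,\infty)$ the mutant emerges in time of order $\log N$ if and only if an explicit integral of the coefficients is positive. In that case, for every sequence $m_N=o(N)$, the empirical measure follows a single McKean-Vlasov entrance law up to a random time shift. We determine this shift for fast, critical and slow mutation.

We then follow the population until the last resident has disappeared. For an advantageous mutant with any degree of dominance and $m_N\to m$, this happens at time $(\alpha^{-1}+\beta^{-1})\log N$ plus two independent terms of order one, namely $-\alpha^{-1}\log W_m$ and a Gumbel variable. The growth constant $W_m$ has an exponential moment. For haploid selection its Laplace transform is given by the mean of the entrance law.
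\end{abstract}

\noindent{\bf Keywords:} Interacting Fisher-Wright diffusions, frequency-dependent selection, rare mutation, McKean-Vlasov entrance law, droplet formation, fixation time.

\tableofcontents

\section{The model and the results}

\subsection{Background and motivation}

An allele that enters a subdivided population by rare mutation passes through three stages. It first occupies a sparse set of colonies, the {\em droplet}. It then {\em emerges}, that is, it reaches a positive global frequency. Finally it may drive out the resident allele. Within a colony random drift is as strong as selection, so the speed of the invasion is set by the Malthusian parameter $\alpha$ of the spread from colony to colony.

Dawson and Greven \cite{DG11} made this picture rigorous for $N$ Fisher-Wright diffusions on the complete graph, with haploid selection and mutation rate $m/N$. They prove emergence at time $\alpha^{-1}\log N$ and describe the takeover by a randomly shifted McKean-Vlasov entrance law. They also show that the growth constant $\CW^*$ of the droplet has the same law as the constant $^*\CW$ which governs the entrance law at $-\infty$. Their monograph \cite{DG14} treats many types and a hierarchical geography. These proofs rest on a branching-coalescing dual, which depends on the special form of the coefficients.

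For general coefficients the known results concern the droplet alone. Hutzenthaler \cite{H09} constructed the limiting tree of excursions and found its survival criterion. Convergence to it, on the original time scale, is proved in \cite{H12} and by Hutzenthaler and Pieper \cite{HP}. Random time shifts and Gumbel laws for extinction are known for finite-dimensional population processes, see \cite{BHKK} and, for the invasion phase, \cite{BEM}. The fixation time for a fixed number of colonies under strong selection is studied in \cite{GPPW}.

Our purpose is to describe the whole sweep for general coefficients. To our knowledge the following points are new.
\begin{itemize}
\item Emergence is characterised for {\em arbitrary selection and resampling}, by a condition which is necessary and sufficient. The complete graph may be replaced by an expander.
\item {\em All mutation rates} $m_N/N\to0$ are covered. Rates other than $m/N$ are discussed heuristically in \cite{DG11}.
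\item We obtain the limit law of the time of {\em complete fixation}. This is new also for the model of \cite{DG11}, where fixation means a frequency close to one.
\item The entrance law is unique {\em without a growth condition}. We also prove two statements left open in \cite{DG11}: the growth constant is determined by its moments, and the size distribution of the droplet agrees with that of the entrance law at $-\infty$.
\end{itemize}
We do not treat more than two types, hierarchical or bounded-degree geography, or selection that vanishes as $N\to\infty$.

\subsection{The model and key functionals}

\subsubsection{The model}

Let $x_i(t)\in[0,1]$ be the frequency of the mutant type in colony $i\in\{1,\dots,N\}$. With a migration rate $c>0$ and independent Brownian motions $w_i$, let
\begin{equation}\label{model}
dx_i=\Big[c\sum_{j}a_N(i,j)(x_j-x_i)+b(x_i)+\frac{m_N}{N}(1-x_i)\Big]dt+\sqrt{g(x_i)}\,dw_i .
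\end{equation}
Unless stated otherwise, $x_i(0)=0$ for all $i$. We assume throughout:
\begin{itemize}
\item[(A1)] $b,g\in C^1[0,1]$ vanish at $0$ and $1$, $g>0$ on $(0,1)$, and $g'(0)>0>g'(1)$.
\item[(A2)] $a_N$ is doubly stochastic and $\rho_N\log N\to0$. Here $\rho_N$ is the $\ell^2$ operator norm of the matrix $(a_N(i,j)-1/N)_{i,j}$.
\item[(A3)] $m_N>0$ and $m_N/N\to0$.
\end{itemize}
The sign of $b$ is unrestricted. Condition (A2) holds on the complete graph, where $\rho_N=0$. It also holds on non-bipartite Ramanujan graphs of degree much larger than $\log^2N$. The model of \cite{DG11} has $\rho_N=0$, $m_N=m$ and {\em haploid selection}:
\begin{equation}\label{haploid}
b(x)=sx(1-x),\qquad g(x)=d\,x(1-x),\qquad s,d>0 .
\end{equation}

\subsubsection{Key functionals}

We write
\[
\wh x=\sum_i x_i,\qquad \bar x=\frac{\wh x}{N},\qquad \Xi_N=\frac1N\sum_i\delta_{x_i},\qquad \omega_N=\rho_N+\frac{m_N}{N}.
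\]
Further, $\iota(x)=x$, $\la\nu,f\ra=\int f\,d\nu$, and $d_W$ is the Wasserstein-1 distance. The letter $C$ denotes constants independent of $N$, which may change from line to line.

A colony that loses emigrants and receives none follows the diffusion
\begin{equation}\label{X}
dX=(b(X)-cX)\,dt+\sqrt{g(X)}\,dw .
\end{equation}
Its speed density $n$, and the integral which will decide about emergence, are
\begin{equation}\label{speed}
B(x)=2\int_0^x\frac{b(y)-cy}{g(y)}\,dy,\qquad n=\frac{2e^{B}}{g},\qquad I=\int_0^1b(x)n(x)\,dx .
\end{equation}
Let $\B=\{f\in C^1[0,1]:f(0)=0\}$, with norm $\|f\|=\|f'\|_\infty$. Put
\begin{equation}\label{AL}
Af=(b-c\iota)f'+\tfrac12gf'',\qquad Lf=Af+cf'(0)\,\iota .
\end{equation}
The domain $\DD$ of both operators consists of the $f\in\B\cap C^2(0,1)$ for which $Af$ extends to an element of $\B$. The operator $A$ belongs to (\ref{X}). The extra term in $L$ accounts for emigrants settling in empty colonies.

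The resident frequencies $y_i=1-x_i$ have coefficients $\wt b(y)=-b(1-y)$ and $\wt g(y)=g(1-y)$, which again satisfy (A1). Objects built from these carry a tilde.

\subsection{Statement of results}

\subsubsection{The linearised dynamics and the McKean-Vlasov entrance law}

\begin{proposition}\label{P.lin}{\rm(Growth rate and reproductive value)}

(a) $L$ generates a strongly continuous semigroup $(S_t)$ on $\B$. There is exactly one pair $(\alpha,h)\in\R\times\DD$ with $Lh=\alpha h$, $h'(0)=1$ and $h'>0$ on $[0,1]$.

(b) Let $\gamma=c/\|h\|$. There is a bounded linear functional $\pi$ on $\B$ with $\pi(h)=1$, $\pi(\iota)>0$ and
\begin{equation}\label{gap}
\|e^{-\alpha t}S_tf-\pi(f)h\|\le Ce^{-\gamma t}\|f\| .
\end{equation}

(c) $\alpha\int_0^1hn\,dx=I$. In particular $\alpha$ has the sign of $I$. \qad
\end{proposition}

The condition $I>0$ is equivalent to the survival criterion of \cite{H09}, see (\ref{one}). We put $\beta=-\wt\alpha$. This is the rate at which the resident type decays once it is rare.

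Let $\Phi_t\nu$ be the law at time $t$ of the McKean-Vlasov process
\begin{equation}\label{MV}
dY=\big(c(E[Y]-Y)+b(Y)\big)dt+\sqrt{g(Y)}\,dw
\end{equation}
with initial law $\nu$. A {\em solution} on a time interval is a family with $\nu_{t+r}=\Phi_r\nu_t$. If $E[Y]$ is frozen at $\vartheta\in(0,1)$, the unique invariant law is Wright's distribution
\[
\Gamma_\vartheta(dx)\ \propto\ \frac1{g(x)}\exp\Big(2\int_{1/2}^x\frac{c(\vartheta-y)+b(y)}{g(y)}\,dy\Big)dx .
\]
We set $\Gamma_1=\delta_1$.

\begin{proposition}\label{P.entr}{\rm(Entrance law from $-\infty$)} Let $\alpha>0$.

(a) There is exactly one solution $(\CL^*_t)_{t\in\R}$ with $e^{-\alpha t}\la\CL^*_t,h\ra\to1$ as $t\to-\infty$. Every solution on $\R$ with $\inf_t\la\nu_t,\iota\ra=0$ is either constantly $\delta_0$ or a time shift of $\CL^*$.

(b) For $f\in\B$, $e^{-\alpha t}\la\CL^*_t,f\ra\to\pi(f)$ as $t\to-\infty$.

(c) $\CL^*_t$ increases stochastically to $\Gamma_{\theta_\infty}$. Here $\theta_\infty$ is the smallest zero of $\vartheta\mapsto\la\Gamma_\vartheta,b\ra$ in $(0,1)$, and $\theta_\infty=1$ if there is none. The mean $\theta(t)=\la\CL^*_t,\iota\ra$ takes each value in $(0,\theta_\infty)$ exactly once.

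(d) If $\theta_\infty=1$ and $\beta>0$, then $e^{\beta t}\la\CL^*_t,\wt h(1-\cdot)\ra$ converges to some $k_1\in(0,\infty)$ as $t\to\infty$. \qad
\end{proposition}

\subsubsection{Emergence, droplet formation and fixation}

{\bf Part 1: Emergence.} For $\alpha>0$ let $t_*$ solve $\theta(t_*)=\theta_\infty/2$. The {\em emergence time} is
\begin{equation}\label{TN}
T_N=\inf\{t:\bar x(t)=\theta_\infty/2\}-t_* .
\end{equation}

\begin{theorem}\label{T.em}{\rm(Emergence)}

(a) Let $\alpha>0$. Then $P(T_N<\infty)\to1$, and for every $T<\infty$
\begin{equation}\label{shape}
\sup_{0\le t\le T_N+T}d_W\big(\Xi_N(t),\CL^*_{t-T_N}\big)\longrightarrow0\quad\text{in probability.}
\end{equation}

(b) Let $\alpha>0$.
\begin{itemize}
\item[(i)] If $m_N\to\infty$, then $T_N-\alpha^{-1}\log(\alpha N/m_N)\to0$ in probability.
\item[(ii)] If $m_N\to m\in(0,\infty)$, then $T_N-\alpha^{-1}\log N\Rightarrow-\alpha^{-1}\log W_m$ for a random variable $W_m\in(0,\infty)$.
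\item[(iii)] If $m_N\to0$, then $m_N(T_N-\alpha^{-1}\log N)$ converges in law to an exponential variable. Its rate is the unique root $q>0$ of
\begin{equation}\label{q}
c\int_0^1x\,E_x\Big[\exp\Big(-cq\int_0^\infty X_t\,dt\Big)\Big]n(x)\,dx=1 .
\end{equation}
\end{itemize}

(c) Let $\alpha\le0$ and $\sup_Nm_N<\infty$. Then $\sup_{t\le T\log N}\bar x(t)\to0$ in probability for every $T$. If $\alpha<0$, then for every $\ve>0$ there is $\eta>0$ with $P(\sup_{t\le e^{\eta N}}\bar x(t)\ge\ve)\to0$. \qad
\end{theorem}

\noindent{\bf Part 2: Droplet formation.} At the critical mutation rate the time shift is created in the first moments of the evolution.

\begin{theorem}\label{T.W}{\rm(The growth constant)} Let $\alpha>0$ and $m_N\to m\in(0,\infty)$. Put $W^N=Ne^{-\alpha T_N}$.

(a) For $f\in\B$ and $\eta>0$,
\begin{equation}\label{link}
\lim_{t\to\infty}\limsup_{N\to\infty}P\Big(\Big|e^{-\alpha t}\sum_if(x_i(t))-\pi(f)W^N\Big|>\eta\Big)=0 .
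\end{equation}

(b) The law of $W_m$ does not depend on $(a_N)$. It is infinitely divisible and non-degenerate, and $E[e^{\eta W_m}]<\infty$ for some $\eta>0$.

(c) In the case (\ref{haploid}) let $\kappa=2s/d$. Then $q=\kappa$, and for all $r\in\R$
\begin{equation}\label{laplace}
E\big[\exp\big(-\kappa\,\pi(\iota)e^{\alpha r}W_m\big)\big]=\exp\Big(-m\kappa\int_{-\infty}^r\theta(t)\,dt\Big).
\end{equation}
Moreover $z^{-m\kappa/\alpha}P(W_m\le z)$ has a positive finite limit as $z\downarrow0$. \qad
\end{theorem}

\begin{remark}{\rm
By Theorem \ref{T.em}, $\Xi_N(\alpha^{-1}\log N+\cdot)$ converges in law to $\CL^*$ shifted by $\alpha^{-1}\log W_m$. By (\ref{link}) and Proposition \ref{P.entr}(b), both constants $\CW^*$ and $^*\CW$ of \cite{DG11} equal $\pi(\iota)W_m$. So the emergence result and the identity of growth constants in \cite{DG11} are special cases.

The same two statements, applied to $f=\iota\phi$, identify the size-biased colony frequency. In the droplet as $t\to\infty$, and under $\CL^*_t$ as $t\to-\infty$, it has the same limit law $\phi\mapsto\pi(\iota\phi)/\pi(\iota)$.
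}\end{remark}

\noindent{\bf Part 3: Fixation.} Let $F_N=\inf\{t:x_i(t)=1\text{ for all }i\}$.

\begin{theorem}\label{T.fix}{\rm(Complete fixation)} Let $\alpha>0$, $\beta>0$, $\theta_\infty=1$ and $m_NN^{-1}\log N\to0$. There is $k\in(0,\infty)$, depending only on $b,g,c$, such that for every $t\in\R$ and all Borel sets $J_N$
\[
P\big(T_N\in J_N,\ F_N-T_N-\beta^{-1}\log N\le t\big)-P(T_N\in J_N)\exp(-ke^{-\beta t})\longrightarrow0 .
\]
\qad
\end{theorem}

If $b\ge0$ and $b\not\equiv0$, then $I>0>\wt I$ and $\la\Gamma_\vartheta,b\ra>0$ for all $\vartheta\in(0,1)$. So the hypotheses on the coefficients hold, and we obtain the following.

\begin{corollary}{\rm(Duration of the sweep)} Let $b\ge0$, $b\not\equiv0$ and $m_N\to m\in(0,\infty)$. Then
\[
F_N-\Big(\frac1\alpha+\frac1\beta\Big)\log N\ \Longrightarrow\ -\frac{\log W_m}{\alpha}+\frac{\log k+\mathcal G}{\beta},
\]
where $\mathcal G$ is a standard Gumbel variable independent of $W_m$. \qad
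\end{corollary}

This includes a fully recessive allele, $b(x)=sx^2(1-x)$, although such an allele has no advantage when it is rare within a colony. The borderline case $\beta=0$ is not covered by Theorem \ref{T.fix}.

\section{Linearisation and duality}

In place of a dual particle system we use the function $h$ and a dual flow of functions. Reproductive values, Doeblin-type splittings and log-Laplace equations are standard tools for branching processes. The work here is to obtain enough regularity to apply them directly to the interacting system. Quoted results (Q1)--(Q5) are stated in the Appendix.

\subsection{The linearised dynamics}

Put $\|f\|_2=\|f'\|_\infty+\sup_{(0,1)}|f''|$ and $b_1=\|b'\|_\infty$.

\begin{lemma}\label{L.G}{\rm(Regularity)} $A:\DD\to\B$ is bijective with inverse $-G$, where
\[
G\phi(x)=\int_0^xe^{-B(z)}\int_z^1\phi(y)n(y)\,dy\,dz .
\]
Moreover $\|G\phi\|_2\le C\|\phi\|$. In particular $G$ is compact on $\B$. \qad
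\end{lemma}

\begin{proof}
By (A1), $B\in C^1[0,1)$, $B(1-)=-\infty$, and $\iota n$ is locally bounded on $[0,1)$. On $(0,1)$ we have $nAf=(e^Bf')'$ and $(e^B)'=(b-c\iota)n$. The second identity shows that $\iota n$ is integrable and that
\begin{equation}\label{one}
c\int_0^1\iota n\,dx=1+I .
\end{equation}
For $f\in\DD$ the function $e^Bf'$ vanishes at $1$, so the first identity gives $f=-GAf$.

Conversely let $f=G\phi$. Then $\frac12gf''=(c\iota-b)f'-\phi$. Choose $x_1<1$ with $c\iota-b\ge c/2$ on $[x_1,1]$. On $(0,x_1]$ we have $|f'|\le C\|\phi\|$, so the right side is at most $C\|\phi\|x$ in modulus. On $[x_1,1)$ put $\psi=\phi/(c\iota-b)$. Then
\[
f'(x)=e^{-B(x)}\int_x^1\psi\,d(-e^B)
\]
is an average of $\psi$ over $[x,1]$. Hence $|f'-\psi|\le C\|\phi\|(1-x)$, and the right side equals $(c\iota-b)(f'-\psi)$. Since $g\ge x(1-x)/C$, the bound on $f''$ follows.
\end{proof}

It\^o's formula holds for $f\in\B\cap C^2(0,1)$ with $\|f\|_2<\infty$, with $gf''$ read as $0$ at the endpoints. To see this, apply it to $f(\ve+(1-2\ve)x)$ and let $\ve\to0$. The same argument covers time-dependent $f$ which are $C^1$ in $\B$ and continuous in $\|\cdot\|_2$.

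\medskip
\begin{proof}{\bf of Proposition \ref{P.lin}.}
Let $\B_+=\{f\in\B:f'\ge0\}$. We call an operator {\em positive} if it preserves $\B_+$.

\step{Step 1}{Semigroups}
Let $\lambda>b_1$. The equation $(\lambda-A)f=\phi$ reads $f+\lambda Gf=G\phi$. By It\^o's formula any solution equals $\int_0^\infty e^{-\lambda t}E_x[\phi(X_t)]dt$. By the Fredholm alternative there is therefore exactly one solution.

Copies of $X$ started at $x<y$ and driven by the same $w$ stay ordered, and their mean difference is at most $e^{b_1t}(y-x)$. So $(\lambda-A)^{-1}$ is positive and has norm at most $(\lambda-b_1)^{-1}$. The domain $\DD$ is dense, since it contains $C^3[0,1]\cap\B$. By (Q2), $A$ generates a positive semigroup. So does $f\mapsto Af+f'(0)\psi$ for each $\psi\in\B_+$, and in particular $L$.

\step{Step 2}{Eigenfunction}
For large $\lambda$ the operator $R=(\lambda-L)^{-1}$ is positive and compact. Since $\lambda R\iota\to\iota$ in $\B$, we have $R\iota-\iota/(2\lambda)\in\B_+$ for large $\lambda$. So $R$ has positive spectral radius. By (Q4) there are $\alpha\in\R$ and $0\ne h\in\B_+\cap\DD$ with $Lh=\alpha h$.

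If $h'(0)=0$, then $e^{B(x)}h'(x)=\alpha\int_0^xhn\,dy$. As $h(y)\le y\sup_{[0,y]}h'$, Gronwall's lemma would give $h=0$. So we may normalise $h'(0)=1$. Now
\[
h=(\lambda-\alpha)(\lambda-A)^{-1}h+c(\lambda-A)^{-1}\iota .
\]
For large $\lambda$ the first term lies in $\B_+$ and the second has strictly positive derivative. Hence $h'>0$ on $[0,1]$.

\step{Step 3}{Spectral gap}
We have $c\iota-\gamma h\in\B_+$. So $f\mapsto Lf-\gamma f'(0)h$ generates a positive semigroup $S^\circ_t$, and $S^\circ_th=e^{(\alpha-\gamma)t}h$. Since $C\|f\|h\pm f\in\B_+$, it follows that $\|S_t^\circ\|\le Ce^{(\alpha-\gamma)t}$. Variation of constants gives
\[
S_tf=S^\circ_tf+\gamma\,e^{\alpha t}h\int_0^te^{-\alpha r}(S_r^\circ f)'(0)\,dr .
\]
This proves (\ref{gap}) with $\pi(f)=\gamma\int_0^\infty e^{-\alpha r}(S^\circ_rf)'(0)\,dr$. We have $\pi(h)=1$ and $\pi\ge0$ on $\B_+$. Thus $\pi(f)>0$ whenever $f'>0$ on $[0,1]$. Together with (\ref{gap}) this gives the uniqueness in (a).

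\step{Step 4}{Sign}
From $h=G(c\iota-\alpha h)$ we get $1=h'(0)=\int_0^1(c\iota-\alpha h)n\,dx$. Now use (\ref{one}).
\end{proof}

\subsection{Additive functionals of the system}

Let $f\in\B\cap C^2(0,1)$ with $\|f\|_2<\infty$. Since the columns of $a_N$ sum to one,
\begin{equation}\label{ito}
d\sum_if(x_i)=\Big[\sum_iLf(x_i)+m_Nf'(0)+\CE_f\Big]dt+\sum_if'(x_i)\sqrt{g(x_i)}\,dw_i ,
\end{equation}
where
\[
\CE_f=c\sum_i(a_Nx)_i\big(f'(x_i)-f'(0)\big)+\frac{m_N}N\sum_i\big((1-x_i)f'(x_i)-f'(0)\big).
\]
We have $\sum_ix_i(a_Nx)_i\le N\bar x^2+\rho_N\sum_ix_i^2$, and therefore
\begin{equation}\label{err}
|\CE_f|\le C\|f\|_2\,(\omega_N+\bar x)\,\wh x .
\end{equation}
The total mass $\wh x$ has drift at most $b_1\wh x+m_N$ and quadratic variation at rate at most $C\wh x$. Hence
\begin{equation}\label{mom}
E\Big[\sup_{t\le T}\wh x(t)^2\Big]\le C_T\,(1+m_N+\wh x(0))^2 .
\end{equation}
For the resident frequencies $y_i$, mutation acts only as the loss term $-m_Ny_i/N$. So (\ref{ito})--(\ref{mom}) hold for $y$ with the reflected coefficients and the same $\omega_N$, but without the summands $m_Nf'(0)$ in (\ref{ito}) and $m_N$ in (\ref{mom}).

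We shall use throughout
\[
H_t=\sum_ih(x_i(t)),\qquad \wt H_t=\sum_i\wt h(y_i(t)).
\]
These are comparable to $\wh x$ and $\wh y$, respectively.

\subsection{The dual flow and the duality relation}

The dual flow is the equation in $\B$
\begin{equation}\label{dual}
\partial_tv_t=Av_t+c\,p(t)\,\iota\,(1-v_t),\qquad p(t)=v_t'(0).
\end{equation}
If $v_t<1$, then $u_t=-\log(1-v_t)$ satisfies
\begin{equation}\label{dualu}
\partial_tu_t=Lu_t-\tfrac12g\,(u_t')^2,\qquad u_t'(0)=p(t).
\end{equation}

\begin{lemma}\label{L.dual}{\rm(The dual flow)}

(a) For $\Lambda>0$, (\ref{dual}) has a unique classical solution on $[0,\infty)$ with $v_0=1-e^{-\Lambda\iota}$. It satisfies $v_t\in\B_+$, $v_t<1$ and $\|v_t\|\le Ce^{\alpha t}\|v_0\|$.

(b) If $\alpha<0$, then $e^{-\alpha t}v_t\to k_\Lambda h$ in $\B$ for some $k_\Lambda\ge0$. For small $\Lambda$ we have $k_\Lambda>0$.

(c) If $\alpha>0$, then (\ref{q}) has a unique root $q>0$. There is a stationary solution $v^*<1$ of (\ref{dual}) with $p\equiv q$. For some $\eta_*>0$, $u^*=-\log(1-v^*)$ satisfies $\eta_*h\le u^*\le Ch$. \qad
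\end{lemma}

\begin{proof}
(a) The nonlinearity is a polynomial map on $\B$, so (Q3) gives a maximal classical solution. By It\^o's formula
\[
1-v_t(x)=E_x\Big[(1-v_0(X_t))\exp\Big(-c\int_0^tp(t-r)X_r\,dr\Big)\Big].
\]
Thus $v_t<1$. As long as $p\ge0$ on $[0,t]$, the formula also shows $v_t\in\B_+$ and
\[
v_t(x)\ge v_0(1)E_x[X_t]\ge v_0(1)e^{-(b_1+c)t}x .
\]
So $p$ never reaches zero. Next,
\begin{equation}\label{duh}
v_t=S_tv_0-c\int_0^tp(r)\,S_{t-r}(\iota v_r)\,dr ,
\end{equation}
and $\iota v_r\in\B_+$. Hence $0\le v_t'\le(S_tv_0)'$. This gives the norm bound and excludes blow-up.

(b) We have $\|e^{-\alpha r}p(r)\iota v_r\|\le C\|v_0\|^2e^{\alpha r}$, which is integrable. By (\ref{duh}), (\ref{gap}) and dominated convergence the limit exists, with
\[
k_\Lambda=\pi(v_0)-c\int_0^\infty e^{-\alpha r}p(r)\pi(\iota v_r)\,dr=\Lambda\pi(\iota)+O(\Lambda^2).
\]

(c) For any $q>0$ consider the linear equation $v=cq\,G(\iota(1-v))$. It\^o's formula for $G\iota$ gives $\int_0^\infty E_x[X_t]dt\le G\iota(x)$. So $E_x[X_t]\to0$ along a sequence of times. Another application of It\^o's formula shows that the homogeneous equation has only the zero solution, and that any solution $v$ satisfies
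\[
1-v(x)=E_x\Big[\exp\Big(-cq\int_0^\infty X_t\,dt\Big)\Big]>0 .
\]
By the Fredholm alternative a solution exists. It is nondecreasing, and $v'(0)/q$ equals the left side of (\ref{q}). That side decreases strictly and continuously in $q$, from $1+I>1$ to $0$. At the root we have $v'(0)=q$, so $v$ solves (\ref{dual}). The bounds on $u^*$ follow from monotonicity and $v'(0)>0$.
\end{proof}

\begin{lemma}\label{L.rel}{\rm(Duality relation)} Let $v$ be one of the solutions in Lemma \ref{L.dual}, and let $(m_N)$ be bounded. Fix $t$ and $K$. Then, uniformly over initial states with $\wh x(0)\le K$,
\[
E\Big[\exp\Big(-\sum_iu_0(x_i(t))\Big)\Big]-\exp\Big(-\sum_iu_t(x_i(0))-m_N\int_0^tp(r)\,dr\Big)\longrightarrow0 .
\]
The same holds for $y$, with the reflected coefficients and without the term in $m_N$, for all $m_N=o(N)$. \qad
\end{lemma}

\begin{proof}
Let $V_r=\sum_iu_{t-r}(x_i(r))+m_N\int_0^{t-r}p\ge0$. By (\ref{ito}) and (\ref{dualu}), the drift of $e^{-V_r}$ is $-e^{-V_r}\CE_{u_{t-r}}$. By (\ref{err}) and (\ref{mom}), its expected integral over $[0,t]$ is $O(\omega_N+1/N)$.
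\end{proof}

\section{Proof of results}

\subsection{Outline of the strategy}

A McKean-Vlasov solution with small mean forgets everything about its initial law except the integral of $h$. We prove this in Subsection \ref{ss.mv} by a coupling. In Subsection \ref{ss.growth} we show that $\log H$ grows at speed $\alpha$ between a large constant level and $\ve N$. Together these facts determine the evolution once the droplet is large. The duality relation is needed only while one of the types has mass of order one, that is, at the beginning (Subsection \ref{ss.drop}) and at the end (Subsection \ref{ss.fix}).

\subsection{The McKean-Vlasov dynamics: Proof of Proposition \ref{P.entr}}\label{ss.mv}

Let $Y^1,Y^2$ solve $dY^j=(\ell^j_t-cY^j+b(Y^j))dt+\sqrt{g(Y^j)}\,dw$ with the same $w$. By (Q1),
\begin{equation}\label{tanaka}
\frac d{dt}E[(Y^1-Y^2)^+]\le(b_1-c)E[(Y^1-Y^2)^+]+E[(\ell^1-\ell^2)^+].
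\end{equation}
With Picard iteration and Gronwall's lemma this shows that (\ref{MV}) is well posed, that $\Phi_t$ is Lipschitz for $d_W$, and that $\Phi_t$ preserves the stochastic order.

For a solution $\nu$ with mean $\vartheta_t$, and $f\in\DD$,
\begin{equation}\label{weak}
\frac d{dt}\la\nu_t,f\ra=\la\nu_t,Lf\ra+c\,\vartheta_t\,\la\nu_t,f'-f'(0)\ra .
\end{equation}
In particular $z(t)=\la\nu_t,h\ra$ satisfies
\begin{equation}\label{z}
|\dot z-\alpha z|\le C_1z^2 .
\end{equation}
So $z$ either vanishes identically or is always positive. In the latter case
\begin{equation}\label{zinv}
\Big|\frac d{dt}\,\frac{e^{\alpha t}}{z(t)}\Big|\le C_1e^{\alpha t}.
\end{equation}

Let $\alpha>0$ from now on. We call a solution {\em normalised} if
\[
|e^{-\alpha t}z(t)-1|\le(C_1/\alpha)\,z(t)
\]
at all times at which it is defined. By (\ref{zinv}) this holds for a solution on $[t_0,\infty)$ with $z(t_0)=e^{\alpha t_0}$. It also holds for a solution on $\R$ with $e^{-\alpha t}z(t)\to1$ as $t\to-\infty$. Since $z$ is bounded, a normalised solution satisfies
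\begin{equation}\label{norm}
z(t)\le Ce^{\alpha t},\qquad |e^{-\alpha t}z(t)-1|\le Ce^{\alpha t}.
\end{equation}

\begin{lemma}\label{L.attr}{\rm(Loss of memory)} Let $\ve=e^{\alpha t_0}\le1$. Any two normalised solutions on $[t_0,\infty)$ satisfy
\[
\sup_{t_0\le t\le T}d_W(\nu^1_t,\nu^2_t)\le C_T\,\ve^{\gamma/(\alpha+\gamma)} .
\]
\qad
\end{lemma}

\begin{proof}
Realise the solutions by processes $Y^1,Y^2$ driven by the same $w$, with means $\vartheta^1,\vartheta^2$. Put $D=E|h(Y^1)-h(Y^2)|$. The drift of $h(Y^j)$ is $\alpha h(Y^j)-cY^j+c\vartheta^jh'(Y^j)$. The function $h'\sqrt g$ is H\"older continuous of order $1/2$, so (Q1) applies to $h(Y^1)-h(Y^2)$. Using $E[h'(Y^1)]\le1+C\vartheta^1$ and the Lipschitz continuity of $h'$, we obtain
\[
\dot D\le\alpha D-c\big(E|Y^1-Y^2|-|\vartheta^1-\vartheta^2|\big)+C(\vartheta^1+\vartheta^2)D .
\]
The key point is that the middle term is dissipative:
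\begin{align*}
c\big(E|Y^1-Y^2|-|\vartheta^1-\vartheta^2|\big)&=2c\min_\pm E[(Y^1-Y^2)^\pm]\\
&\ge2\gamma\min_\pm E[(h(Y^1)-h(Y^2))^\pm]=\gamma\,(D-|z^1-z^2|).
\end{align*}
Let $\wh D=e^{-\alpha t}D$. By (\ref{norm}) we have $\wh D\le C$ and $e^{-\alpha t}|z^1-z^2|\le Ce^{\alpha t}$. Also $|z^1-z^2|\le D$. This yields the two inequalities
\[
\frac{d\wh D}{dt}\le-\gamma\wh D+Ce^{\alpha t},\qquad \frac{d\wh D}{dt}\le Ce^{\alpha t}\wh D .
\]
Let $t_1=\gamma t_0/(\alpha+\gamma)$. The first inequality gives
\[
\wh D(t_1)\le C\big(e^{-\gamma(t_1-t_0)}+e^{\alpha t_1}\big)=2Ce^{\alpha t_1}.
\]
The second then gives $D\le C_Te^{\alpha t_1}$ on $[t_1,T]$. On $[t_0,t_1]$ we have $D\le Ce^{\alpha t_1}$ by (\ref{norm}). Finally $d_W\le CD$ and $e^{\alpha t_1}=\ve^{\gamma/(\alpha+\gamma)}$.
\end{proof}

\begin{proof}{\bf of Proposition \ref{P.entr}.}
(a) Start at time $t_0$ from the point mass at $h^{-1}(e^{\alpha t_0})$. By Lemma \ref{L.attr} these solutions converge as $t_0\to-\infty$. The limit $\CL^*$ is a normalised solution on $\R$, and by the same lemma it is the only one.

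Let $\nu$ be any solution on $\R$ other than $\delta_0$. By (\ref{zinv}), $e^{\alpha t}/z(t)$ has a limit in $[0,\infty)$ as $t\to-\infty$. If the limit is positive, a time shift of $\nu$ is normalised. If it is zero, (\ref{zinv}) gives $z\ge\alpha/C_1$ on $\R$.

(b) Let $f\in\DD$ and $r>0$. Apply (\ref{weak}) to $S_{t-t'}f$ for $t'\in[t-r,t]$. With (\ref{norm}) and (\ref{gap}) we get, as $t\to-\infty$,
\[
e^{-\alpha t}\la\CL^*_t,f\ra=e^{-\alpha t}\la\CL^*_{t-r},S_rf\ra+o(1)=\pi(f)+O(e^{-\gamma r})+o(1).
\]
Let $r\to\infty$. The result extends to $\B$ by density, since $|f|\le\|f\|\iota$.

(c) Let $r>0$. The point masses at $h^{-1}(e^{\alpha t_0})$ and $h^{-1}(e^{\alpha(t_0+r)})$ are ordered. Apply $\Phi_{t-t_0}$ and let $t_0\to-\infty$. This gives $\CL^*_t\le\CL^*_{t+r}$.

So $\CL^*_t$ converges as $t\to\infty$ to a fixed point of $\Phi$ with mean $\theta_\infty>0$, which must be $\Gamma_{\theta_\infty}$. For $\vartheta<1$ we have $\la\Gamma_\vartheta,c(\vartheta-\iota)+b\ra=0$. Hence $\Gamma_\vartheta$ has mean $\vartheta$, and is then a fixed point, exactly if $\la\Gamma_\vartheta,b\ra=0$. Such a fixed point dominates $(1-\ve)\delta_0+\ve\Gamma_\vartheta$ for every $\ve$. By Lemma \ref{L.attr} it therefore dominates every $\CL^*_t$. This identifies $\theta_\infty$.

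If $\theta$ takes the same value at two times, the ordered laws in between coincide. Then $\CL^*$ is constant from there on, and the value is $\theta_\infty$.

(d) Let $\wt z(t)=\la\CL^*_t,\wt h(1-\cdot)\ra$. By (\ref{z}) for the reflected coefficients, $\wt z>0$ and $|\frac d{dt}\log\wt z+\beta|\le C\wt z$. Since $\wt z\to0$, it decays exponentially. So $\log\wt z+\beta t$ converges.
\end{proof}

\subsection{From a large droplet to emergence}\label{ss.growth}

\begin{lemma}\label{L.lln}{\rm(Finite time horizon)} For every $T$, uniformly in the initial state,
\[
E\Big[\sup_{t\le T}d_W\big(\Xi_N(t),\Phi_t\Xi_N(0)\big)\Big]\longrightarrow0 .
\]
\qad
\end{lemma}

\begin{proof}
Let $\vartheta_t$ be the mean of $\Phi_t\Xi_N(0)$. Define independent processes by $\xi_i(0)=x_i(0)$ and
\[
d\xi_i=(c(\vartheta_t-\xi_i)+b(\xi_i))dt+\sqrt{g(\xi_i)}\,dw_i .
\]
The average of their laws at time $t$ is $\Phi_t\Xi_N(0)$. Comparing distribution functions, we see that their empirical measure has expected $d_W$-distance at most $N^{-1/2}$ from this law.

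For every configuration, $N^{-1}\sum_i|(a_Nx)_i-\bar x|\le\rho_N$. So (\ref{tanaka}) and Gronwall's lemma give
\[
N^{-1}\sum_iE|x_i(t)-\xi_i(t)|\le C_T(\omega_N+N^{-1/2}).
\]
This proves the convergence for each fixed $t$. For a polynomial $f$, the process $\la\Xi_N(t)-\Phi_t\Xi_N(0),f\ra$ is the sum of a uniformly Lipschitz path and a martingale with quadratic variation $O(1/N)$. So it tends to zero uniformly on $[0,T]$. On the compact space of laws on $[0,1]$, the moments generate the same uniform structure as $d_W$.
\end{proof}

\begin{lemma}\label{L.cross}{\rm(Crossing the intermediate range)} Let $a\ne0$ and $C_0<\infty$. Let $Z$ be a continuous semimartingale with $dZ=(aZ+e_t)dt+dM$, where
\[
|e_t|\le C_0(\omega+Z/N)Z,\qquad d\la M\ra\le C_0Z\,dt .
\]
Let $K<Z_0<\ve N$, and let $\tau$ be the exit time from $(K,\ve N)$. Suppose that $\omega$, $\ve$ and $1/K$ are small enough in terms of $a$ and $C_0$. Then $\tau<\infty$ a.s., and
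\begin{equation}\label{cross}
|\log(Z_t/Z_0)-at|\le C_0\,\omega t+\Theta\qquad(t\le\tau)
\end{equation}
for a random variable $\Theta$ with $E[\Theta]\le C(\ve+K^{-1/2})$. \qad
\end{lemma}

\begin{proof}
Before $\tau$, the drifts of $Z$, $-1/Z$ and $\log Z$ have the sign of $a$. Their moduli are at least $|a|Z/2$, $|a|/(2Z)$ and $|a|/2$. Optional stopping gives $E[\tau]<\infty$ and
\[
E\int_0^\tau Z\,dt\le\frac{2\ve N}{|a|},\qquad E\int_0^\tau\frac{dt}Z\le\frac2{|a|K}.
\]
It\^o's formula for $\log Z$ gives (\ref{cross}) with
\[
\Theta=C_0\int_0^\tau\Big(\frac ZN+\frac1Z\Big)dt+\sup_{t\le\tau}\Big|\int_0^t\frac{dM}Z\Big| .
\]
The bound on $E[\Theta]$ follows from Doob's inequality.
\end{proof}

For $\alpha>0$ put $Z=H+m_N/\alpha$. By (\ref{ito}) and (\ref{err}), $Z$ satisfies the hypotheses of Lemma \ref{L.cross} with $a=\alpha$ and $\omega=\omega_N$.

\begin{proposition}\label{P.core}{\rm(Deterministic growth)} Let $\alpha>0$. Take any deterministic initial states with $Z_0\to\infty$ and $Z_0/N\to0$. Then the conclusion of Theorem \ref{T.em}(a) holds, and
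\[
T_N-\alpha^{-1}\log(N/Z_0)\longrightarrow0\quad\text{in probability.}
\]
\qad
\end{proposition}

\begin{proof}
Fix a small $\ve>0$. Put $\tau_\ve=\inf\{t:H_t=\ve N\}$ and $T^\ve=\tau_\ve-\alpha^{-1}\log\ve$. Apply Lemma \ref{L.cross} with barriers $Z_0/2$ and $\ve N+m_N/\alpha$. Then $\limsup_NE[\Theta]\le C\ve$. On the event $\{\Theta<\log2\}$, (\ref{cross}) shows that the exit takes place at the upper barrier.

We have $\omega_N\log(N/Z_0)\to0$. This follows from (A2), and from $N/Z_0\le\alpha N/m_N$ together with (A3). Hence on the same event
\begin{equation}\label{Teps}
|\alpha T^\ve-\log(N/Z_0)|\le\Theta+o(1).
\end{equation}

At time $\tau_\ve$ we have $\la\Xi_N,h\ra=\ve$. So the McKean-Vlasov solution started from $\Xi_N(\tau_\ve)$ at time $\alpha^{-1}\log\ve$ is normalised. Use the strong Markov property, Lemma \ref{L.lln} and Lemma \ref{L.attr}. For every $T$ they give, with probability at least $1-C\ve-o(1)$,
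\[
\sup_{0\le t\le T^\ve+T}d_W\big(\Xi_N(t),\CL^*_{t-T^\ve}\big)\le C_T\,\ve^{\gamma/(\alpha+\gamma)}.
\]
The times $t\le\tau_\ve$ are included because both measures then have mean at most $C\ve$.

The function $\theta$ is nondecreasing and takes the value $\theta_\infty/2$ only at $t_*$. Therefore $T_N-T^\ve\to0$ in probability as $N\to\infty$ and then $\ve\to0$. Since $\CL^*$ is uniformly continuous, (\ref{shape}) follows. The last claim follows from (\ref{Teps}).
\end{proof}

\subsection{Droplet formation: Proof of Theorems \ref{T.em} and \ref{T.W}}\label{ss.drop}

All our arguments apply along subsequences. For Theorem \ref{T.em}(a) it is therefore enough to consider the three regimes of part (b). Let $\alpha>0$ in Parts 1--3, and put
\[
\sigma_K=\inf\{t:H_t=K\},\qquad U_t=\sum_iu^*(x_i(t)).
\]
Suppose that $K_N\to\infty$, $K_N=o(N)$ and $P(\sigma_{K_N}<\infty)\to1$. Proposition \ref{P.core} holds for every sequence of initial states, so we may apply it at time $\sigma_{K_N}$. This gives
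\begin{equation}\label{restart}
T_N=\sigma_{K_N}+\alpha^{-1}\log\frac N{K_N+m_N/\alpha}+o_P(1).
\end{equation}
It also gives Theorem \ref{T.em}(a), since before $\sigma_{K_N}$ both $\bar x(t)$ and $\theta(t-T_N)$ are uniformly $o_P(1)$.

\step{Part 1}{Fast mutation}
If $m_N\to\infty$, Proposition \ref{P.core} applies at time $0$ with $Z_0=m_N/\alpha$. This proves (a) and (b)(i).

\step{Part 2}{Slow mutation}
Let $m_N\to0$. Fix $K$ and $\lambda>0$, and write $\sigma=\sigma_K$. We first show that
\begin{equation}\label{occ}
J:=E\int_0^{\sigma}e^{-\lambda m_Nt}\,\wh x(t)\,dt\ \text{ is bounded for large }N.
\end{equation}
Let $\chi=\iota+\iota^2$. Then $L\chi\in\B$ and $L\chi(1)=-2c$. So by (A1) there is $\ell>0$ with $L\chi-\frac\ell2g(\chi')^2\le-c\iota$ on $[0,1]$. Put $V=\sum_i\chi(x_i)$. The process $e^{-\lambda m_Nt}(1-e^{-\ell V_t})$ is nonnegative and starts at $0$. By (\ref{ito}) and (\ref{err}), for large $N$ its drift before $\sigma$ is at most
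\[
\ell\,e^{-\lambda m_Nt}\big(m_N-\tfrac c2e^{-\ell V_t}\wh x(t)\big).
\]
As $V\le CK$ before $\sigma$, we get $J\le2e^{C\ell K}/(c\lambda)$. This is (\ref{occ}).

Next we apply It\^o's formula to $e^{-U_t-\lambda m_Nt}$. Using (\ref{dualu}), (\ref{err}) and $1-e^{-U}\le C\wh x$, we obtain
\begin{align*}
1-E\big[e^{-U_\sigma-\lambda m_N\sigma}\big]&=E\int_0^\sigma e^{-U_t-\lambda m_Nt}\big((q+\lambda)m_N+\CE_{u^*}\big)dt\\
&=\frac{q+\lambda}\lambda\big(1-E[e^{-\lambda m_N\sigma}]\big)+O\big((m_N+\omega_N+K/N)J\big).
\end{align*}
Here the exponentials are read as $0$ on $\{\sigma=\infty\}$. Since $U_\sigma\ge\eta_*K$,
\[
\limsup_{N\to\infty}\Big|E[e^{-\lambda m_N\sigma_K}]-\frac q{q+\lambda}\Big|\le e^{-\eta_*K}.
\]
Choose $K_N\to\infty$ slowly enough. Then $m_N\sigma_{K_N}$ converges in law to an exponential variable of rate $q$, and $m_N\log K_N\to0$. Now (\ref{restart}) proves (a) and (b)(iii).

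\step{Part 3}{Critical mutation}
Let $m_N\to m\in(0,\infty)$. In this part an {\em iterated limit} means $N\to\infty$ followed by $t\to\infty$.

\step{Step 1}{Connecting the two time scales}
Lemma \ref{L.rel} for $v^*$ gives
\begin{equation}\label{Ut}
E[e^{-U_t}]\longrightarrow e^{-qmt},\qquad\text{hence}\qquad\limsup_{N\to\infty}P(H_t\le K)\le e^{CK-qmt}.
\end{equation}
So $P(\sigma_K<\infty)\to1$ for each $K$. The same then holds for slowly growing $K_N$, which proves Theorem \ref{T.em}(a).

By a diagonal argument Proposition \ref{P.core} has the following uniform form. For each $\eta>0$ there is $K$ such that for every $K'$
\[
\limsup_{N\to\infty}\ \sup_{K\le Z_0\le K'}P\big(|\alpha T_N-\log(N/Z_0)|>\eta\big)\le\eta .
\]
Apply this at time $t$, using (\ref{Ut}) and (\ref{mom}). It shows that $\log W^N-\log(e^{-\alpha t}Z_t)\to0$ in probability in the iterated limit. For fixed $t$ the variables $\log Z_t$ are tight. Hence $\log W^N$ is tight, and (\ref{link}) holds for $f=h$.

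\step{Step 2}{Size distribution}
For $f\in\DD$ apply (\ref{ito}) to $S_{t-r}f$. By (\ref{err}) and (\ref{mom}), up to a term that vanishes in $L^1$ as $N\to\infty$,
\[
\sum_if(x_i(t))=m_N\int_0^t(S_rf)'(0)\,dr+\sum_i\int_0^t(S_{t-r}f)'(x_i)\sqrt{g(x_i)}\,dw_i(r).
\]
The choice $f=h$ gives $\limsup_NE[H_t]\le Ce^{\alpha t}$. Now let $\pi(f)=0$. By (\ref{gap}) the first term on the right is $o(e^{\alpha t})$. As $N\to\infty$, the variance of the second is at most
\[
C\int_0^te^{2(\alpha-\gamma)(t-r)}e^{\alpha r}dr=o(e^{2\alpha t}).
\]
With Step 1 this proves (\ref{link}) on $\DD$, and by density on $\B$.

\step{Step 3}{Convergence in law}
Let $p^\Lambda$ belong to the solution of Lemma \ref{L.dual}(a). Lemma \ref{L.rel} gives
\begin{equation}\label{lap}
\lim_{N\to\infty}E\big[e^{-\Lambda\wh x(t)}\big]=\exp\Big(-m\int_0^tp^\Lambda(r)\,dr\Big).
\end{equation}
Take $\Lambda=\lambda e^{-\alpha t}$ and use (\ref{link}) with $f=\iota$. It follows that $\psi(\lambda)=\lim_{t\to\infty}\int_0^tp^{\lambda e^{-\alpha t}}(r)\,dr$ exists and that
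\[
E[\exp(-\lambda\pi(\iota)W^N)]\longrightarrow e^{-m\psi(\lambda)}.
\]
Since $\log W^N$ is tight, $W^N$ converges in law to some $W_m\in(0,\infty)$. This is Theorem \ref{T.em}(b)(ii). The function $\psi$ depends neither on $m$ nor on $(a_N)$. In particular $W_m$ is infinitely divisible.

\step{Step 4}{Tails}
Before $\sigma_{\sqrt N}$, the drift of $H$ is at most $\alpha_NH+m_N$ for some $\alpha_N\ge\alpha$ with $\alpha_N\to\alpha$. Also $d\la H\ra\le2C_2H\,dt$. Let $\dot\phi=-\alpha_N\phi-C_2\phi^2$ with $\phi(0)=1$. Then $\exp(\phi(t)H_t-m_N\int_0^t\phi)$, stopped at $\sigma_{\sqrt N}$, is a supermartingale. With $\eta=(1+C_2/\alpha)^{-1}$ we have $\eta e^{-\alpha_Nt}\le\phi(t)\le e^{-\alpha t}$. By (\ref{mom}), $P(\sigma_{\sqrt N}\le t)\to0$. Fatou's lemma in the iterated limit now gives $E[e^{\eta W_m}]\le e^{m/\alpha}$.

For $r\le t$, (\ref{ito}) shows that $E[Z_t\mid\mathcal F_r]-e^{\alpha(t-r)}Z_r\to0$ in $L^1$ as $N\to\infty$. Jensen's inequality, the bound $\eta_*H\le U$ and (\ref{Ut}) give
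\[
\liminf_{N\to\infty}E\big[\exp(-\eta_*e^{\alpha(r-t)}Z_t)\big]\ge\liminf_{N\to\infty}E[e^{-\eta_*Z_r}]\ge e^{-\eta_*m/\alpha-qmr}.
\]
Letting $t\to\infty$, we see that the Laplace transform of $W_m$ decays at most polynomially. So $W_m$ is not a positive constant. This completes the proof of Theorem \ref{T.W}(b).

\step{Step 5}{Haploid selection}
Here we use the self-duality found by Athreya and Swart \cite{AS}. For logistic branching, the analogous link between the tree of excursions and the McKean-Vlasov equation is due to Hutzenthaler \cite{H12}. Under (\ref{haploid}), with $A$ acting on the variable $x$,
\[
A\,e^{-\kappa xy}=\kappa xy\,\big[c-s(1-x)(1-y)\big]\,e^{-\kappa xy}.
\]
The choice $y=1$ shows that $v^*=1-e^{-\kappa\iota}$ and $q=\kappa$. The right side is symmetric in $x$ and $y$. Hence, for any McKean-Vlasov solution $\nu$,
\[
v_t(x)=1-\int e^{-\kappa xy}\,\nu_t(dy)
\]
is a classical solution of (\ref{dual}), with $p(t)=\kappa\la\nu_t,\iota\ra$. Thus $p^{\kappa y}(t)=\kappa\la\Phi_t\delta_y,\iota\ra$ for $0<y\le1$.

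In (\ref{lap}) take $\Lambda=\kappa y$ with $h(y)=e^{\alpha(r-t)}$, and let $t\to\infty$. Then $ye^{\alpha t}\to e^{\alpha r}$, so the left side tends to the left side of (\ref{laplace}). The solution started from $\delta_y$ at time $r-t$ is normalised. By Lemma \ref{L.attr}, (\ref{norm}) and dominated convergence, the right side tends to the right side of (\ref{laplace}).

Finally, $1-\theta$ is integrable at $+\infty$ by Proposition \ref{P.entr}(d). So $\lambda^{m\kappa/\alpha}E[e^{-\lambda W_m}]$ has a positive finite limit as $\lambda\to\infty$, and (Q5) applies.

\step{Part 4}{No emergence}
Let $\alpha\le0$ and let $(m_N)$ be bounded. By (\ref{ito}) and (\ref{err}),
\[
\sqrt N\,P(\sigma_{\sqrt N}\le t)\le E\big[H_{t\wedge\sigma_{\sqrt N}}\big]\le m_Nt\,\exp\big(C(\omega_N+N^{-1/2})t\big).
\]
The choice $t=T\log N$ gives the first claim of Theorem \ref{T.em}(c).

If $\alpha<0$, take $\ve$ and $\ell$ small and $N$ large. Before $\sigma_{\ve N}$, the drift of $e^{\ell H}$ is at most $\ell e^{\ell H}(m_N-|\alpha|H/2)\le C$. Hence $P(\sigma_{\ve N}\le t)\le(1+Ct)e^{-\ell\ve N}$, which gives the second claim. Theorems \ref{T.em} and \ref{T.W} are proved. \hfill$\blacksquare$

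\subsection{Fixation: Proof of Theorem \ref{T.fix}}\label{ss.fix}

The state $y\equiv0$ is absorbing, and $F_N$ is its hitting time.

\step{Step 1}{A small resident mass dies quickly}
We claim that for every $\eta>0$ there is $\zeta>0$ such that for all $N$
\begin{equation}\label{kill}
\wh y(0)\le\zeta\quad\Longrightarrow\quad P(F_N\le\eta)\ge1-\eta .
\end{equation}
The drift of $\wh y$ is at most $b_1\wh y$. While $\wh y\le1/2$, its quadratic variation has rate at least $\wh y/C$. So there is $\zeta_1>0$ such that $\sqrt{\wh y}$ has drift at most $-1$ while $0<\wh y<\zeta_1$. The exit time from $(0,\zeta_1)$ therefore has mean at most $\sqrt\zeta$. The exit is at $\zeta_1$ with probability at most $\sqrt{\zeta/\zeta_1}$. This proves (\ref{kill}).

\step{Step 2}{Extinction from a large constant level}
Consider initial states with $\wt H_0=K$. In this step all limits are taken as $N\to\infty$ and then $K\to\infty$, uniformly over these states. Put $t_K=\beta^{-1}\log K+t$. We claim that for some $k_2\in(0,\infty)$
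\begin{equation}\label{gumbel}
P(F_N\le t_K)\longrightarrow\exp(-k_2e^{-\beta t}),\qquad t\in\R .
\end{equation}
Apply Lemma \ref{L.dual}(b) to the reflected coefficients. It gives $e^{\beta r}u_r/\wt h\to k_\Lambda$ uniformly on $(0,1]$ as $r\to\infty$. By Lemma \ref{L.rel},
\[
E\big[e^{-\Lambda\wh y(t_K)}\big]\longrightarrow\exp(-k_\Lambda e^{-\beta t}).
\]
In particular $k_\Lambda$ increases, as $\Lambda\to\infty$, to some $k_2\in(0,\infty]$. By (\ref{kill}) and the Markov property,
\[
E\big[e^{-\Lambda\wh y(t_K-\eta)}\big]-e^{-\Lambda\zeta}-\eta\ \le\ P(F_N\le t_K)\ \le\ E\big[e^{-\Lambda'\wh y(t_K)}\big]
\]
for all $\Lambda,\Lambda'>0$. Passing to the limit, we find
\begin{align*}
\exp(-k_\Lambda e^{-\beta(t-\eta)})-e^{-\Lambda\zeta}-\eta&\le\liminf P(F_N\le t_K)\\
&\le\limsup P(F_N\le t_K)\le\exp(-k_2e^{-\beta t}).
\end{align*}
The left side is positive if we choose $\eta=1/4$, then $\Lambda$ large, then $t$ large. So $k_2<\infty$. Letting $\Lambda\to\infty$ and then $\eta\to0$ gives (\ref{gumbel}).

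\step{Step 3}{Completion of the argument}
Let $\wt z$ be as in the proof of Proposition \ref{P.entr}(d), and take $r>t_*$ large. Then $T_N+r$ is a stopping time. By Theorem \ref{T.em}(a), $\wt H_{T_N+r}/N\to\wt z(r)$ in probability.

From this time on, apply Lemma \ref{L.cross} to $\wt H$, with $a=-\beta$ and barriers $K$ and $3\wt z(r)N$. Let $\sigma$ be the exit time. We have $\limsup_NE[\Theta]\le C(\wt z(r)+K^{-1/2})$. On $\{\Theta<\log2\}$, up to an event of vanishing probability, the exit is at $K$. Since $\omega_N\log N\to0$, (\ref{cross}) then gives
\[
\big|\beta(\sigma-T_N)-\log(N/K)-\log(e^{\beta r}\wt z(r))\big|\le\Theta+o_P(1).
\]
By Proposition \ref{P.entr}(d), $e^{\beta r}\wt z(r)\to k_1$ as $r\to\infty$. Now write
\[
F_N-T_N-\frac{\log N}\beta=\Big(F_N-\sigma-\frac{\log K}\beta\Big)+\Big(\sigma-T_N-\frac{\log(N/K)}\beta\Big),
\]
and let $N\to\infty$, then $K,r\to\infty$. The second bracket tends to $\beta^{-1}\log k_1$ in probability. By (\ref{gumbel}) and the strong Markov property, the conditional distribution function of the first bracket given $\mathcal F_\sigma$ tends to $\exp(-k_2e^{-\beta t})$ in probability. Since $T_N$ is $\mathcal F_\sigma$-measurable, the theorem follows with $k=k_1k_2$. \hfill$\blacksquare$

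\section{Appendix. Quoted results}

\begin{itemize}
\item[(Q1)] The system (\ref{model}) has a pathwise unique strong solution in $[0,1]^N$ \cite{SS}. The same holds for the one-dimensional equations above with a given mean curve, and their solutions preserve the order of the initial values. If a continuous semimartingale satisfies $d\la Z\ra\le C|Z|\,dt$, its local times at zero vanish. Then $dZ^+=1_{\{Z>0\}}dZ$ and $d|Z|={\rm sgn}(Z)\,dZ$ \cite[Section IX.3]{RY}.

\item[(Q2)] A closed, densely defined operator with $\|(\lambda-A)^{-1}\|\le(\lambda-b_1)^{-1}$ for $\lambda>b_1$ generates a strongly continuous semigroup. It is given by $\lim_j(1-tA/j)^{-j}$. Bounded perturbations are again generators, with semigroup given by the Dyson series \cite[Chapters 1 and 3]{Pa}. Both formulas preserve positivity.

\item[(Q3)] Let $A$ be such a generator, and let $\mathcal N$ be continuously differentiable and Lipschitz on bounded sets. For $v_0$ in the domain of $A$, the equation $\dot v=Av+\mathcal N(v)$ has a unique maximal classical solution. It is global unless its norm blows up \cite[Theorems 6.1.4 and 6.1.5]{Pa}.

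\item[(Q4)] (Krein-Rutman) Let a compact operator preserve a closed cone with dense span and have positive spectral radius. Then the spectral radius is an eigenvalue with an eigenvector in the cone \cite[Theorem 19.2]{De}.

\item[(Q5)] If $W\ge0$ and $E[e^{-\lambda W}]\sim C\lambda^{-p}$ as $\lambda\to\infty$, then $P(W\le z)\sim Cz^p/\Gamma(1+p)$ as $z\downarrow0$ \cite[Section XIII.5]{Fe}.
\end{itemize}

\end{document}
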